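\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qd}{\mathcal{Q}^{deg}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\LQ}{\mathbb{L}Q}
\newcommand{\Mod}{\mathbf{Mod}_\kk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\col}{colim}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
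\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{On the homology of orthogonal, symplectic and unitary groups with arbitrary twisted coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express in terms of functor homology the stable homology of the hyperbolic orthogonal, symplectic and unitary groups of any ring, with coefficients twisted by any functor. The known theorems of this kind, due to Djament and Vespa for finite fields and to Djament for rings, require the functor to be polynomial or a colimit of polynomial functors.

The key point is that the nondegenerate forms are homotopy cofinal among all forms. As an application we determine the stable homology of the stabiliser of a surjection onto an arbitrary finitely generated module.

Over a field with more than two elements, we also show that the $i$-th homology with coefficients in a polynomial functor of degree $d$ reaches its stable value in genus $n\geq i+d+1$.

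\begin{center}\textbf{R\'esum\'e}\end{center}

Nous exprimons par l'homologie des foncteurs l'homologie stable des groupes unitaires hyperboliques d'un anneau quelconque, sans hypoth\`ese polynomiale sur les coefficients. Nous en d\'eduisons l'homologie stable des stabilisateurs de structures de niveau. Sur un corps autre que $\mathbb F_2$, nous obtenons aussi une borne de stabilit\'e de pente~$1$ \`a coefficients tordus.
\end{abstract}

\noindent{\small\emph{Keywords:} stable homology, unitary groups, functor homology, degenerate forms, homological stability.

\noindent\emph{Math.\ classification:} 20J06, 20J05, 18G10, 19G38.}

\section*{Introduction}

Let $k$ be a finite field of odd characteristic and $F$ a polynomial functor between $k$-vector spaces. Djament and Vespa \cite{DV} proved that
\begin{equation}\label{eq-dv}
\col_n H_*(O_{n,n}(k);F(k^{2n}))\simeq \Tor_*\big(V\mapsto k[S^2(V^*)],F\big),
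\end{equation}
where $\Tor$ is taken over the category of finite-dimensional vector spaces. They also treated symplectic groups and characteristic~$2$. Djament \cite{Dja} extended the theorem to the hyperbolic unitary groups of any ring with involution. This contains Scorichenko's theorem \cite{Sco} on linear groups, and it has been applied to infinite perfect fields by Djament and Touz\'e \cite{DT}.

All these results assume that $F$ is polynomial, or at least analytic, that is, a colimit of polynomial functors. This excludes the most basic non-polynomial coefficients, such as the permutation modules on vectors or on subspaces, whose homology is the homology of stabilisers. Formula~\eqref{eq-dv} is in fact false for $F(V)=k[V]$. For symplectic groups over finite rings, Putman and Sam \cite{PS} showed that homology with finitely generated coefficients stabilises, but their theorem does not identify the limit. The aim of this article is to remove the hypothesis on $F$ altogether, over every ring.

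\medskip

Let $R$ be a ring with involution, $\PP$ the category of finitely generated projective $R$-modules and $\MM$ its subcategory of split injections. Fix a type of forms: quadratic, alternating, hermitian, or defined by any form parameter. Write $Q(X)$ for the abelian group of all such forms on $X$, degenerate or not. Let $G_n$ be the automorphism group of the hyperbolic form on $R^{2n}$, and put $G_\infty=\col G_n$ and $F_\infty=\col F(R^{2n})$. Coefficients are modules over a commutative ring $\kk$.

\begin{thmi}\label{t1}
For \textbf{every} functor $F:\MM\to\Mod$ there is a natural isomorphism
$$H_*(G_\infty;F_\infty)\simeq\Tor_*^{\MM\times G_\infty}(\kk[Q],F),$$
where $G_\infty$ acts trivially on the right-hand side.
\end{thmi}

If $\kk$ is a field, the right-hand side is $H_*(G_\infty;\kk)\otimes\Tor^{\MM}_*(\kk[Q],F)$. When $F$ is defined on all linear maps, one wants a formula over $\PP$, as in~\eqref{eq-dv}. For a module $N$, let $\LQ(N)$ be the space obtained by applying the functor $P\mapsto Q(P^*)$ to a simplicial projective resolution of $N$. Its homotopy groups $L_iQ(N)$ are derived functors in the sense of Dold and Puppe \cite{DP}.

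\begin{thmi}\label{t2}
For \textbf{every} functor $F:\PP\to\Mod$ there is a natural isomorphism
$$H_*(G_\infty;F_\infty)\simeq\Tor_*^{\PP\times G_\infty}(\KK,F),\qquad \KK(X)=\bigoplus_{N\subset X^*}C_*(\LQ(N);\kk),$$
where $N$ runs over the finitely generated submodules of $X^*$. If $R$ is semihereditary, the complex $\KK$ can be replaced by the functor $X\mapsto\bigoplus_{N}\kk[Q(N^*)]$.
\end{thmi}

For instance, $H_*(O_{\infty}(k);k)$ is trivial when $k$ is finite of odd characteristic \cite{FP}. So the form of~\eqref{eq-dv} which holds for all $F$ is
$$\col_n H_*(O_{n,n}(k);F(k^{2n}))\simeq \Tor_*\Big(V\mapsto\bigoplus_{W\subset V}k[S^2((V/W)^*)],F\Big).$$

The theorems result from four isomorphisms. Here $\Qd$ denotes the category of all forms with split injective isometries, and $\Q$ its full subcategory of nondegenerate forms.
\begin{enumerate}
\item $H_*(G_\infty;F_\infty)\simeq H_*(\Q\times G_\infty;F)$. This is proved in \cite{DV} for arbitrary $F$.
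\item $H_*(\Q;F)\simeq H_*(\Qd;F)$. The comparison of nondegenerate and degenerate forms is the main step of both \cite{DV} and \cite{Dja}, where it rests on vanishing theorems for polynomial functors. We show that the inclusion $\Q\to\Qd$ is homotopy cofinal, so that no hypothesis is needed.
\item $H_*(\Qd;F)\simeq\Tor^{\MM}_*(\kk[Q],F)$. This is formal.
\item $\Tor^{\MM}_*(\kk[Q],F)\simeq\Tor^{\PP}_*(\KK,F)$. Over a finite field this is in \cite[Appendix~D]{DV}, where it is pointed out that the relevant Kan extension is neither explicit nor exact in general. We compute its derived functors for every ring.
\end{enumerate}

Step~2 uses the operation $(M_1,M_2,M_3)\mapsto M_1\perp -M_2\perp M_3$ on the nondegenerate forms containing a given form. This operation is homotopic to the identity on the diagonal and null-homotopic on each axis, which forces contractibility. The argument is in the spirit of Quillen's treatment of block triangular groups \cite{Qui} and of Eckmann's study of spaces with means \cite{Eck}.

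\medskip

Non-polynomial coefficients give access to subgroups of $G_\infty$.

\begin{thmi}\label{t3}
Let $N$ be a finitely generated $R$-module, and $\varphi:R^{2n}\to N$ a surjection, extended by zero to the further hyperbolic summands. The stabiliser of $\varphi$ in $G_\infty$ has the same homology as the space
$$BG_\infty\times\prod_{i\geq1}K(L_iQ(N),i).$$
\end{thmi}

Thus the subgroup of $Sp_\infty(\Z)$ fixing a primitive vector modulo $m$ has the integral homology of $Sp_\infty(\Z)\times\Z/m$. Taking $N$ projective, the pointwise stabiliser of any direct summand has the homology of $G_\infty$. In other words, the functors denoted $L_q$ in \cite{DV}, whose values are described there as inaccessible, are constant.

Some cases of this last statement were known. For one unimodular vector in a symplectic module, it follows from the stability theorems for odd symplectic groups of Schlichting \cite{Sch} and of Sierra and Wahl \cite{SiW}, under stable rank hypotheses. Over fields, closely related affine groups occur in the work of Sprehn and Wahl \cite{SW1}. Hebestreit and Steimle \cite{HS} study stable moduli of forms by parametrised surgery; we do not use their methods.

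\medskip

Our last result says when the stable value is reached. A functor on $k$-vector spaces has \emph{width} at most $d$ if it has a projective resolution whose $j$-th term is generated in dimensions at most $d+j$ (Definition~\ref{width}).

\begin{thmi}\label{t4}
Let $R=k$ be a field other than $\mathbb F_2$. Let $F$ be polynomial of degree at most $d$, or of width at most $d$. Then
$$H_i(G_n;F(k^{2n}))\to H_i(G_\infty;F_\infty)$$
is surjective for $n\geq i+d$ and bijective for $n\geq i+d+1$. For functors of width at most $d$, the bound $i+d$ cannot be lowered, whatever $i$ and $d$.
\end{thmi}

The bound used in \cite{DV} is Charney's $n\geq 2i+d+6$ \cite{Cha}. The bounds of Randal-Williams and Wahl \cite{RWW} and of Friedrich \cite{Fri} also grow like $2i$, and that of \cite{SiW}, for symplectic groups, like $3i/2$. Those results cover more rings and more coefficient systems than Theorem~\ref{t4}. For constant coefficients the theorem is due to Sprehn and Wahl \cite{SW1}, and we deduce the general case from theirs. The deduction alternates between stabilisers and polynomial coefficients, an interplay which goes back to Dwyer \cite{Dwy} and van der Kallen \cite{vdK}. Our examples of optimality are over $\mathbb R$. We do not claim that the bound is optimal for each field, or for polynomial functors of positive degree.

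\paragraph*{Organisation of the article}
Section~\ref{s1} fixes the hypotheses and recalls step~1. Sections~\ref{s2} and~\ref{s3} prove Theorems~\ref{t1} and~\ref{t2}. Section~\ref{s4} contains the computations of stabilisers. Section~\ref{s5}, which is independent of the three preceding ones, proves Theorem~\ref{t4}. Two appendices recall standard tools.

\paragraph*{Notation used throughout}
We write $\kk[S]$ for the free $\kk$-module on a set $S$. Categories are essentially small, and topological terms applied to a category refer to its nerve. The bar complex of a functor $F:\C\to\Mod$ is $C_*(\C;F)$, with homology $H_*(\C;F)$. If $T$ is a contravariant functor with $\kk$-free values, or a non-negatively graded complex of such functors, $T\otimes^L_\C F$ is the two-sided bar complex, with homology $\Tor^\C_*(T,F)$. For a group $G$ acting trivially, $H_*(\C\times G;F)$ and $\Tor_*^{\C\times G}(T,F)$ are the homologies of the tensor products of these complexes with $C_*(G;\Z)$.

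\section{Formal framework}\label{s1}

\subsection{General hypotheses}

Let $a\mapsto\bar a$ be an anti-involution of $R$, and $\epsilon$ a central element with $\epsilon\bar\epsilon=1$. Modules are right modules, and $X^*=\Hom_R(X,R)$ is made into one through the involution. The duality $X\mapsto X^*$ is an anti-equivalence of $\PP$ which exchanges split injections and surjections. Let $B(X)$ be the group of sesquilinear forms on $X$, with the involution $\beta^t(x,y)=\epsilon\overline{\beta(y,x)}$.

We fix a functor $Q:\PP^{op}\to\mathbf{Ab}$, together with natural homomorphisms $\tau:B\to Q$ and $b:Q\to B$, $q\mapsto b_q$. We require $b_q^t=b_q$, $b_{\tau\beta}=\beta+\beta^t$, and
\begin{equation}\label{eq-pol}
(f+g)^*q=f^*q+g^*q+\tau\big(b_q(f-,g-)\big)
\end{equation}
for all linear maps $f,g$ with the same source and target.

\begin{defi}
The objects of $\Qd$ are the pairs $(X,q)$ with $X$ in $\PP$ and $q\in Q(X)$. A morphism $(X,q)\to(X',q')$ is a split injection $f$ with $f^*q'=q$. An object is \emph{nondegenerate} if $x\mapsto b_q(x,-)$ is an isomorphism $X\to X^*$. The nondegenerate objects form the full subcategory $\Q$.
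\end{defi}

The \emph{opposite} of $M=(X,q)$ is $-M=(X,-q)$. The \emph{orthogonal sum} $(X_1,q_1)\perp(X_2,q_2)$ is $X_1\oplus X_2$ with the form $p_1^*q_1+p_2^*q_2$, where $p_1,p_2$ are the projections. The pull-back of this form along a linear map $(f_1,f_2)$ is $f_1^*q_1+f_2^*q_2$. Both operations preserve $\Q$. If $u:M\to M'$ is a morphism of $\Q$, then $M'=uM\oplus(uM)^\perp$. Applying~\eqref{eq-pol} to the two projectors shows that $M'\simeq M\perp(uM)^\perp$.

We fix an object $A$ of $\Q$, on which we make a single hypothesis:

\smallskip\noindent
(U) \emph{every object of $\Qd$ has a morphism to $A^{\perp n}$ for some $n$.}
\smallskip

We put $G_n=\Aut(A^{\perp n})$ and $G_\infty=\col G_n$. For a functor $F$ on $\Q$ we put $F_\infty=\col F(A^{\perp n})$. Theorems~\ref{t1}, \ref{t2} and~\ref{t3} will be proved in this generality.

\subsection{Fundamental examples}

\begin{ex}\label{ex-bak}
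A \emph{form parameter} \cite{Bak} is an additive subgroup $\Lambda$ of $R$, stable under the maps $a\mapsto\bar cac$, such that
$$\{a-\epsilon\bar a\mid a\in R\}\subset\Lambda\subset\{a\in R\mid a+\epsilon\bar a=0\}.$$
Let $Q(X)$ be the quotient of $B(X)$ by the forms $\beta$ with $\beta^t=-\beta$ and $\beta(x,x)\in\Lambda$ for all $x$, and let $\tau$ be the projection. The hyperbolic form $H(X)$ is $X\oplus X^*$ with the class of $((x,\xi),(y,\eta))\mapsto\xi(y)$.

The map $x\mapsto(x,\beta(x,-))$ is a morphism $(X,\tau\beta)\to H(X)$, and $H(X)$ is an orthogonal summand of some $H(R^n)$. Hence the hyperbolic plane $A=\HH=H(R)$ satisfies (U). This is the setting of the introduction.

If $R$ is commutative with trivial involution, the choice $(\epsilon,\Lambda)=(1,0)$ gives $Q(X)=S^2(X^*)$ and $G_n=O_{n,n}(R)$. The choice $(-1,R)$ gives $Q(X)=\Lambda^2(X^*)$ and $G_n=Sp_{2n}(R)$. If $R=R_0\times R_0^{op}$ with the exchange involution, then $G_n=GL_n(R_0)$, and the functors on $\PP$ are the bifunctors on projective $R_0$-modules.
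\end{ex}

\begin{ex}
Let $Q(X)$ be the group of symmetric bilinear forms over $\Z$, with $b_q=q$ and $\tau\beta=\beta+\beta^t$. Then $A=\langle1\rangle\perp\langle-1\rangle$ satisfies (U). Indeed, every form is a signed sum of squares of linear forms, and adding $x_j^2-x_j^2$ for each coordinate $x_j$ makes the resulting map split injective.
\end{ex}

\subsection{Stable homology as the homology of a category}

\begin{pr}[Djament--Vespa]\label{pr-dv}
For every functor $F:\Q\to\Mod$, the functors $G_n\to\Q\times G_\infty$, $g\mapsto(g,g)$, induce a natural isomorphism $H_*(G_\infty;F_\infty)\simeq H_*(\Q\times G_\infty;F)$.
\end{pr}

\begin{proof}
This is proved in \cite[\S\S2.2--2.3]{DV} (see also \cite[\S1]{Dja}) for any symmetric monoidal category whose unit is initial and which has the following three properties.
\begin{itemize}
\item Every object is a summand of some $A^{\perp n}$. Here this follows from (U) and the existence of orthogonal complements.
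\item For every $f:M'\to M$, the stabiliser of $A^{\perp n}\perp f$ in $\Aut(A^{\perp n}\perp M)$ is the stabiliser of $f$ in $\Aut(M)$. This holds because an automorphism fixing $A^{\perp n}$ preserves its orthogonal complement.
\item Any two morphisms $u,v:M\to A^{\perp n}$ lie in the same orbit after stabilisation. To see this in $A^{\perp n}\perp A^{\perp n}$, exchange the summand $uM$ of the first factor with the summand $vM$ of the second, and then exchange the two factors.\qedhere
\end{itemize}
\end{proof}

\section{From nondegenerate forms to all forms}\label{s2}

\subsection{The category of nondegenerate embeddings}

Fix an object $Y=(X,q)$ of $\Qd$. Let $\C_Y$ be the category of pairs $c=(M,f)$, with $M$ in $\Q$ and $f:Y\to M$ a morphism of $\Qd$. A morphism $(M,f)\to(M',f')$ is a morphism $u$ of $\Q$ with $uf=f'$.

\begin{thm}\label{th-contr}
The category $\C_Y$ is contractible.
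\end{thm}

\begin{proof}
It is nonempty by (U). Define a functor $\mu:\C_Y^3\to\C_Y$ on objects $c_j=(M_j,f_j)$ by
$$\mu(c_1,c_2,c_3)=\big(M_1\perp-M_2\perp M_3,\ (f_1,f_2,f_3)\big),$$
and on morphisms by direct sum. The map $(f_1,f_2,f_3)$ is split injective because $f_1$ is, and it pulls the form back to $q-q+q=q$. So $\mu$ is well defined. We make two observations.

\emph{(i) If $\Delta$ is the diagonal functor, $\mu\Delta$ is homotopic to the identity.} For $c=(M,f)$, the diagonal map $M\to M\perp-M\perp M$ is split injective, preserves the forms, and sends $f$ to $(f,f,f)$. It is thus a morphism $c\to\mu(c,c,c)$, and it is natural in $c$.

\emph{(ii) For any object $c_0=(M_0,f_0)$, the functors $\mu(c_0,-,-)$ and $\mu(-,-,c_0)$ are null-homotopic.} Let $q_0$ be the form of $M_0$, and choose a linear map $r:M_0\to X$ with $rf_0=\mathrm{id}$. The map
$$(\mathrm{id},f_2r,f_3r):M_0\to M_0\perp-M_2\perp M_3$$
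is split injective, and pulls the form back to $q_0-r^*q+r^*q=q_0$. Its composite with $f_0$ is $(f_0,f_2,f_3)$. So it is a morphism $c_0\to\mu(c_0,c_2,c_3)$. Since $r$ is fixed, it is natural in $(c_2,c_3)$. Likewise $(f_1r,f_2r,\mathrm{id})$ is a natural morphism $c_0\to\mu(c_1,c_2,c_0)$.

For any two objects, (ii) provides morphisms $c\to\mu(c,c,c')\leftarrow c'$. Hence $\C_Y$ is connected. Now fix $c_0$ and $s\geq1$, and consider the homomorphism
$$\mu_*:\pi_s(\C_Y,c_0)^3\to\pi_s(\C_Y,\mu(c_0,c_0,c_0)).$$
By (ii) it is trivial on each of the three factors, so it is trivial. By (i) its restriction to the diagonal is an isomorphism. Therefore all homotopy groups of $\C_Y$ vanish.
\end{proof}

\subsection{Fundamental theorem}

The following statement contains Theorem~\ref{t1}.

\begin{thm}\label{th-fond}
For every functor $F:\Qd\to\Mod$ there is a natural isomorphism
$$H_*(G_\infty;F_\infty)\simeq H_*(\Qd\times G_\infty;F).$$
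If $F$ is induced by a functor on $\MM$, the right-hand side is $\Tor_*^{\MM\times G_\infty}(\kk[Q],F)$.
\end{thm}

\begin{proof}
By Theorem~\ref{th-contr} and Lemma~\ref{lm-cof}, the map $C_*(\Q;F)\to C_*(\Qd;F)$ is a quasi-isomorphism. Tensor it with $C_*(G_\infty;\Z)$ and apply Proposition~\ref{pr-dv}. This gives the first assertion.

A chain of morphisms in $\Qd$ is the same thing as a chain in $\MM$ together with a form on its last term. So $C_*(\Qd;F)=\kk[Q]\otimes^L_\MM F$ when $F$ is induced from $\MM$.
\end{proof}

\begin{rem}
Hypothesis (U) is necessary. For $F=\kk[\MM(X,-)]$, the comparison map in degree $0$ has target $\kk[Q(X)]$, and it sends a split injection $X\to A^{\perp n}$ to the induced form. If $\kk\neq0$, its surjectivity for all $X$ is exactly (U).
\end{rem}

\section{The case of functors defined on all linear maps}\label{s3}

\subsection{Categories of presentations}

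Let $N$ be a finitely generated module. Let $\PP/N$ be the category of linear maps $\varphi:P\to N$ with $P$ in $\PP$. Let $\Ss(N)$ be the subcategory in which both $\varphi$ and the morphisms $P\to P'$ are required to be surjective.

\begin{lm}\label{lm-acy}
The category $\Ss(N)$ has the integral homology of a point.
\end{lm}

\begin{proof}
It is nonempty. The formula $\nu((P,\varphi),(P',\varphi'))=(P\oplus P',\varphi+\varphi')$ defines a functor $\nu:\Ss(N)^2\to\Ss(N)$, which is associative and commutative up to natural isomorphism. The sum map $P\oplus P\to P$ is a natural transformation from $\nu\Delta$ to the identity.

Given two objects, choose $h:P'\to P$ with $\varphi h=\varphi'$. Then $\mathrm{id}+h:P\oplus P'\to P$ is a morphism of $\Ss(N)$. By symmetry there is also a morphism $P\oplus P'\to P'$, so $\Ss(N)$ is connected.

Let $s\geq1$, assume that the reduced homology vanishes below degree $s$, and put $H=H_s(\Ss(N);\Z)$. The K\"unneth formula gives $H_s(\Ss(N)^r;\Z)=H^r$ for all $r$. By commutativity, $\nu_*(x,y)=\alpha x+\alpha y$ for some endomorphism $\alpha$ of $H$. Associativity gives $\alpha^2=\alpha$, and $\nu\Delta\simeq\mathrm{id}$ gives $2\alpha=1$. Hence $\alpha=2\alpha^2=2\alpha$. So $\alpha=0$, and therefore $H=0$.
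\end{proof}

\begin{pr}\label{pr-pres}
The inclusion $\Ss(N)\to\PP/N$ induces an isomorphism in homology with coefficients in any functor on $\PP/N$.
\end{pr}

\begin{proof}
Fix $\psi:P_1\to N$. By Lemma~\ref{lm-cof}, it suffices to prove that the following category $\mathcal D$ is acyclic. Its objects are the triples $(P,\varphi,g)$, with $(P,\varphi)$ in $\Ss(N)$ and $g:P_1\to P$ satisfying $\varphi g=\psi$. Its morphisms are those of $\Ss(N)$ which commute with the maps $g$.

Consider the forgetful functor $\mathcal D\to\Ss(N)$ and the functor
$$\Ss(N)\to\mathcal D,\qquad(P,\varphi)\mapsto(P\oplus P_1,\ \varphi+\psi,\ P_1\hookrightarrow P\oplus P_1).$$
The surjections $\mathrm{id}+g:P\oplus P_1\to P$ form a natural transformation from their composite to the identity of $\mathcal D$. So $\mathcal D$ is a homotopy retract of $\Ss(N)$, and Lemma~\ref{lm-acy} applies.
\end{proof}

\subsection{The complex $\KK$}

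Put $Q^\vee(P)=Q(P^*)$. This is a covariant functor on $\PP$, which we extend to all free modules by filtered colimits. We first give a strictly functorial model for $\LQ$.

\begin{defi}
The objects of $\E(N)$ are the triples $(P,\varphi,q)$, with $(P,\varphi)$ in $\PP/N$ and $q\in Q^\vee(P)$. Its morphisms are those of $\PP/N$ which send $q$ to $q'$. We write $\LQ(N)$ for its nerve, and $\E^s(N)$ for the subcategory lying over $\Ss(N)$.
\end{defi}

\begin{lm}\label{lm-lq}
\begin{enumerate}
\item The inclusion $\E^s(N)\to\E(N)$ is a homology equivalence.
\item If $P_\bullet\to N$ is a simplicial resolution by free modules, $\LQ(N)$ is weakly equivalent to the simplicial abelian group $Q^\vee(P_\bullet)$.
\item If $N$ is projective, $\LQ(N)$ is weakly equivalent to the discrete set $Q^\vee(N)$.
\end{enumerate}
\end{lm}

\begin{proof}
The first assertion is Proposition~\ref{pr-pres} for the coefficients $(P,\varphi)\mapsto\Z[Q^\vee(P)]$.

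The space $\LQ(N)$ is the two-sided bar construction on $\PP$ of the set-valued functors $\Hom(-,N)$ and $Q^\vee$. For $N$ in $\PP$ the first functor is representable, which gives the third assertion. By filtered colimits, $\LQ(P)\to Q^\vee(P)$ is also a weak equivalence for every free module $P$.

Finally, $\Hom(P,P_\bullet)\to\Hom(P,N)$ is a weak equivalence for each $P$ in $\PP$. Passing to diagonals of bisimplicial sets gives weak equivalences $\LQ(N)\leftarrow\LQ(P_\bullet)\to Q^\vee(P_\bullet)$.
\end{proof}

We set $\KK(X)=\bigoplus_N C_*(\LQ(N);\kk)$, where $N$ runs over the finitely generated submodules of $X^*$. A linear map $u:X'\to X$ sends the summand of $N$ to that of $u^*(N)$, through the surjection $N\to u^*(N)$. Thus $\KK$ is a complex of contravariant functors on $\PP$.

\begin{proof}[Proof of Theorem~\ref{t2}]
Put $\mathbf B(X)=\kk[Q]\otimes^L_\MM\kk[\Hom(X,-)]$. Each term of $\mathbf B$ is a direct sum of functors $\kk[\Hom(-,Y)]$, so it is projective. Yoneda's lemma gives $\mathbf B\otimes_\PP F=\kk[Q]\otimes^L_\MM F$. In view of Theorem~\ref{th-fond}, it is enough to construct a natural quasi-isomorphism $\mathbf B\to\KK$.

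The complex $\mathbf B(X)$ is the chain complex of a category. Its objects are the triples $(Y,q,f)$, with $(Y,q)$ in $\Qd$ and $f:X\to Y$ an arbitrary linear map. Its morphisms are those of $\Qd$ under $X$. They dualise to surjections, so the image $N$ of $f^*:Y^*\to X^*$ is constant along morphisms. Hence $(Y,q,f)\mapsto(Y^*,f^*,q)$ is an anti-equivalence from this category to $\coprod_{N\subset X^*}\E^s(N)$, and it is natural in $X$.

Compose it with the inclusions $\E^s(N)\to\E(N)$, which are natural for surjections of modules. A category and its opposite have naturally isomorphic chain complexes. We thus obtain a natural map $\mathbf B(X)\to\KK(X)$, which is a quasi-isomorphism by Lemma~\ref{lm-lq}(1).

If $R$ is semihereditary, every $N$ which occurs is projective. By Lemma~\ref{lm-lq}(3), $\KK$ is then quasi-isomorphic to its degree $0$ homology $X\mapsto\bigoplus_N\kk[Q^\vee(N)]$.
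\end{proof}

\begin{rem}
Scorichenko's theorem (\cite{Sco}; see \cite[Appendix~D]{DV}) states that $\Tor^\MM_*(T,F)\to\Tor^\PP_*(T,F)$ is an isomorphism for every contravariant $T$ and every analytic $F$. Combined with Theorem~\ref{t1}, it gives back the main theorem of \cite{DV} and its extension to hyperbolic unitary groups in \cite{Dja}.

For general $F$ one cannot replace $\KK$ by $\kk[Q]$. Over a field $k$, take $F(V)=\kk[V]$. Then $H_0(G_\infty;F_\infty)=\kk\oplus\kk[Q(k)]$, the first summand being the orbit of the zero vector, whereas $\kk[Q]\otimes_\PP F=\kk[Q(k)]$. The comparison map identifies the zero vector with the nonzero isotropic vectors, so it is not injective.
\end{rem}

\section{Some computations of homology of stabilisers}\label{s4}

\subsection{Stabilisers of direct summands}

\begin{cor}\label{cor-st}
Let $f:Y\to A^{\perp n}$ be a morphism of $\Qd$. Let $St(f)\subset P(f)$ be the pointwise and setwise stabilisers of $f(Y)$ in $G_\infty$. The natural homomorphisms
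$$St(f)\to G_\infty\qquad\text{and}\qquad P(f)\to\Aut(Y)\times G_\infty$$
induce isomorphisms in integral homology.
\end{cor}

\begin{proof}
Let $F=\Z[\Qd(Y,-)]$. This functor is projective and $\Qd$ has an initial object, so the augmentation $F\to\Z$ induces an isomorphism on $H_*(\Qd;-)$. By Theorem~\ref{th-fond}, the augmentation $F_\infty\to\Z$ induces an isomorphism on $H_*(G_\infty;-)$. In degree $0$ this says that the basis of $F_\infty$ is a single orbit. Shapiro's lemma then gives the first assertion.

By transitivity, $P(f)\to\Aut(Y)$ is surjective, and its kernel is $St(f)$. The second assertion follows by comparing the Hochschild--Serre spectral sequences over $\Aut(Y)$.
\end{proof}

\subsection{Stabilisers of level structures}

Let $N$ be a finitely generated module. Let $E(X)$ be the set of surjections $X^*\to N$; this is a covariant functor on $\MM$. Identify each nondegenerate module with its dual. Then $E_\infty=\col E(A^{\perp n})$ is the set of surjections $A^{\oplus\mathbb N}\to N$ which vanish on almost all summands. Here is the precise form of Theorem~\ref{t3}.

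\begin{thm}\label{th-level}
The orbits of $G_\infty$ on $E_\infty$ are in bijection with $L_0Q(N)$. The stabiliser of any element has the homology of $BG_\infty\times\prod_{i\geq1}K(L_iQ(N),i)$.
\end{thm}

\begin{proof}
Regard $E$ as a functor on $\Qd$. Duality identifies its category of elements with the opposite of $\E^s(N)$. By Lemma~\ref{lm-lq}, the connected components of this category are indexed by $L_0Q(N)$. Each of them has the homology of a component of the simplicial abelian group $Q^\vee(P_\bullet)$, that is, of $\Pi=\prod_{i\geq1}K(L_iQ(N),i)$.

Let $E=\coprod_\alpha E_\alpha$ be the corresponding decomposition into subfunctors. The complex $C_*(\Qd;\kk[E_\alpha])$ is the chain complex of the component $\alpha$. So Theorem~\ref{th-fond} gives
$$H_*(G_\infty;\kk[E_{\alpha,\infty}])\simeq H_*(BG_\infty\times\Pi;\kk).$$
In degree $0$, with $\kk=\Z$, this shows that $E_{\alpha,\infty}$ is a single orbit. We conclude by Shapiro's lemma.
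\end{proof}

\begin{ex}
Take alternating forms over $\Z$, so that $Q^\vee=\Lambda^2$, and $N=\Z/m$. Let $P_\bullet$ be the Dold--Kan resolution with nondegenerate generators $e$ and $x$, of degrees $0$ and $1$, with $d_0x=me$ and $d_1x=0$. The normalised complex of $\Lambda^2(P_\bullet)$ has the basis $x\wedge s_0e$ in degree $1$ and $s_0x\wedge s_1x$ in degree $2$. Its differential is multiplication by $m$. So $L_1Q(N)=\Z/m$, and the other derived functors vanish.

The surjections onto $\Z/m$ correspond, through the symplectic form, to the primitive vectors modulo $m$. The stabiliser $\Gamma_1(m)\subset Sp_\infty(\Z)$ of such a vector therefore satisfies
$$H_*(\Gamma_1(m);\Z)\simeq H_*(Sp_\infty(\Z)\times\Z/m;\Z).$$
\end{ex}

\section{The stable range over a field}\label{s5}

\begin{conv}
\textbf{In this section $R=k$ is a commutative field other than $\mathbb F_2$, and the forms are those of Example~\ref{ex-bak}.} We write $G(M)=\Aut(M)$.
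\end{conv}

\subsection{Recollections and statement}

A form $q=\tau\beta$ is determined by $b=b_q$ and by the function $q(v)=\beta(v,v)\in k/\Lambda$. This function satisfies $q(v+w)=q(v)+q(w)+b(v,w)$ and $q(vc)=\bar cq(v)c$. The \emph{genus} $g(M)$ of a nondegenerate space $M$ is the largest dimension of a subspace on which the form vanishes. The space $M$ contains $\HH^{\perp g(M)}$.

We use Witt's theorem, valid for all form parameters (see \cite{SW2}): \emph{every isometry between two subspaces of a nondegenerate space $M$ extends to an element of $G(M)$.} Our other input is the following.

\begin{thm}[Sprehn--Wahl {\cite[\S1.1]{SW1}}]\label{th-sw}
For every form parameter and every nondegenerate space $M$, one has $H_i(G(M\perp\HH),G(M);\Z)=0$ for $i\leq g(M)$.
\end{thm}

\begin{defi}\label{width}
A functor $F:\PP\to\Mod$ has \emph{width at most $d$} if it has a resolution whose $j$-th term is a direct sum of direct summands of functors $\kk[\Hom(k^m,-)]$ with $m\leq d+j$. It is \emph{polynomial of degree at most $d$} if its cross-effect $cr_{d+1}F$ vanishes \cite{EML}.
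\end{defi}

Let $F$ be a functor from $\PP$ to abelian groups, or a non-negatively graded complex of such functors. We write $\rho_*(M;F)$ for the homology of the cone of
$$C_*(G(M);F(M))\to C_*(G(M\perp\HH);F(M\perp\HH)).$$
This is a homological functor of $F$ which commutes with direct sums.

\begin{pr}\label{pr-range}
For every form parameter and every nondegenerate space $M$ of genus $g$:
\begin{enumerate}
\item[(a)] $\rho_i(M;\Z[\Hom(k^m,-)])=0$ for $i\leq g-m$;
\item[(b)] $\rho_i(M;F)=0$ for $i\leq g-d$, if $F$ is polynomial of degree at most $d$.
\end{enumerate}
\end{pr}

We argue by induction on $\dim M$, for all form parameters at once. The two lemmas below together give the induction step.

\subsection{From polynomial coefficients to stabilisers}

\begin{lm}\label{lm-ba}
If (b) holds for all spaces of dimension less than $\dim M$, then (a) holds for $M$.
\end{lm}

\begin{proof}
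We may assume $m\leq g$. By Witt's theorem, the orbit of a linear map $k^m\to M$ is determined by its kernel and by the induced form on the quotient. All such data occur, since any form of dimension at most $m$ embeds in $\HH^{\perp m}\subset M$. The same is true for $M\perp\HH$, so the orbits for $M$ and for $M\perp\HH$ correspond bijectively. Write $G_Y$ for the pointwise stabiliser of a subspace $Y$. By Shapiro's lemma, it is enough to prove that
\begin{equation}\label{eq-gy}
H_i(G_Y(M\perp\HH),G_Y(M);\Z)=0\qquad\text{for }i\leq g-\dim Y
\end{equation}
for every $Y\subset M$. If $Y=0$ this is Theorem~\ref{th-sw}. Assume $Y\neq0$, and put $E=Y^\perp$ and $D=E\cap Y$. Then $D$ is the kernel of $b$ on $E$.

\emph{A central extension.} Let $\Gamma(E)$ be the group of isometries of $E$ which fix $D$ pointwise. Such an isometry glues with $\mathrm{id}_Y$ to an isometry of $E+Y$. So Witt's theorem gives an extension
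\begin{equation}\label{ext1}
1\to Z\to G_Y(M)\to\Gamma(E)\to1,
\end{equation}
where $Z$ is the pointwise stabiliser of $E+Y=D^\perp$. For $z\in Z$, the map $z-1$ vanishes on $D^\perp$ and takes its values in $D$. The group $G_Y(M)$ acts trivially on $D$, hence on $M/D^\perp$. Therefore $Z$ is central.

\emph{An affine extension.} The function $q$ is additive on $D$, and its kernel $D_0$ is a subspace. Since $b$ vanishes on $D$, the image $q(D)$ is $\Lambda'/\Lambda$ for a form parameter $\Lambda'\supset\Lambda$. (Outside characteristic $2$, one has $D_0=D$ and $\Lambda'=\Lambda$.) The space $V=E/D$ inherits a nondegenerate form for the parameter $\Lambda'$. We claim that there is an extension
\begin{equation}\label{ext2}
1\to\Hom(V,D_0)\to\Gamma(E)\to G(V)\to1.
\end{equation}
Indeed, an element of the kernel is $1+\eta$ with $\eta:V\to D$, and such a map preserves $q$ exactly when $q\eta=0$.

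For surjectivity, identify $V$ with a complement of $D$ in $E$, and let $h\in G(V)$. The function $\delta(v)=q(v)-q(hv)\in\Lambda'/\Lambda$ is additive and satisfies $\delta(vc)=\bar c\delta(v)c$. Lifting its values on a basis of $V$, we get a linear map $\kappa:V\to D$ with $q\kappa=\delta$. Then $v+w\mapsto hv+\kappa v+w$, for $v\in V$ and $w\in D$, is an element of $\Gamma(E)$ lifting $h$.

\emph{The genus of $V$.} Let $L\subset M$ be a subspace of dimension $g$ on which the form vanishes. Then $\dim(L\cap E)=g-\dim Y+\dim(Y\cap L^\perp)$, and $L\cap D\subset Y\cap L^\perp$. Considering the image of $L\cap E$ in $V$, we get $g(V)\geq g-\dim Y$.

\emph{Conclusion.} Replacing $M$ by $M\perp\HH$ replaces $E$ and $V$ by $E\perp\HH$ and $V\perp\HH$. It does not change $D$, $D_0$, $\Lambda'$ or $Z$; for $Z$, note that its elements fix $\HH$ pointwise. The form identifies the abelian group $\Hom(V,D_0)$ with $V^r$, where $r=\dim D_0$. This identification is equivariant and compatible with stabilisation.

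The functor $F_t(X)=H_t(X^r;\Z)$ is polynomial of degree at most $t$. Indeed, its $(t+1)$-st cross-effect is the reduced $t$-th homology of a smash product of $t+1$ connected spaces. Since $\dim V<\dim M$, assertion (b) gives $\rho_s(V;F_t)=0$ for $s+t\leq g(V)$. The spectral sequence~\eqref{eq-hs} of the extension~\eqref{ext2} yields
$$H_i(\Gamma(E\perp\HH),\Gamma(E);\Z)=0\qquad\text{for }i\leq g(V).$$
By universal coefficients, the same holds with coefficients in the trivial modules $H_t(Z;\Z)$. The spectral sequence of the central extension~\eqref{ext1} now gives~\eqref{eq-gy}.
\end{proof}

\subsection{From stabilisers to polynomial coefficients}

\begin{lm}\label{lm-ab}
If (a) holds for $M$, then (b) holds for $M$.
\end{lm}

\begin{proof}
We omit $M$ from the notation and use induction on $d$. The case $d=0$ follows from (a) with $m=0$, by universal coefficients. Let $d\geq1$ and $i\leq g-d$. By a second induction, we may assume that $\rho_s$ vanishes on all functors of degree at most $d$ for $s<i$.

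Let $C=\Theta^{\otimes d}$, where $\Theta$ is the complex of Lemma~\ref{lm-theta}. Its term $C_j$ is a sum of summands of functors $\Z[\Hom(k^m,-)]$ with $m\leq d+j$. By (a), $\rho_{i-j}(C_j)=0$ for all $j$. Hence $\rho_i(C)=0$.

The homology of $\Theta(X_1)\otimes\dots\otimes\Theta(X_d)$ is additive in each variable. So every $H_t(C)$ is polynomial of degree at most $d$. Moreover $H_0(C)$ is the functor $T^d:X\mapsto X^{\otimes d}$, with tensor products over $\Z$. In the spectral sequence $\rho_s(H_t(C))\Rightarrow\rho_{s+t}(C)$, the columns $s<i$ vanish. It follows that $\rho_i(T^d)\simeq\rho_i(C)=0$.

Now let $F$ have degree at most $d$, so that $cr_dF$ is additive in each variable. View a tuple $x\in X^d$ as a linear map $k^d\to X$. For $c\in cr_dF(k,\dots,k)\subset F(k^d)$, the map $x\mapsto F(x)(c)$ is multiadditive. These maps define a natural transformation
$$\psi:\bigoplus_cT^d\to F$$
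whose image contains every $c$. As cross-effects are exact, the $d$-th cross-effect of $\operatorname{coker}\psi$ vanishes at $(k,\dots,k)$. By multiadditivity it vanishes everywhere. So $\operatorname{coker}\psi$ has degree less than $d$, and $\rho_i(\operatorname{coker}\psi)=0$.

The kernel of $\psi$ has degree at most $d$, so $\rho_{i-1}(\ker\psi)=0$. The long exact sequences give first $\rho_i(\operatorname{im}\psi)=0$ and then $\rho_i(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Lemmas~\ref{lm-ba} and~\ref{lm-ab} prove Proposition~\ref{pr-range}. Take $M=\HH^{\perp n}$. If $F$ is polynomial of degree at most $d$, then $\rho_i(M;F)=0$ for $i\leq n-d$, by (b). Suppose instead that $F$ has a resolution $F_\bullet$ as in Definition~\ref{width}. By (a) and universal coefficients, $\rho_{i-j}(M;F_j)=0$ for $i\leq n-d$ and all $j$, so the same vanishing holds.

Hence $H_i(G_n;F(k^{2n}))\to H_i(G_{n+1};F(k^{2n+2}))$ is surjective for $n\geq i+d$ and injective for $n\geq i+d+1$. We pass to the colimit. Optimality is Proposition~\ref{pr-opt} below.
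\end{proof}

\subsection{Optimality}

\begin{pr}\label{pr-opt}
Let $G_n=O_{n,n}(\mathbb R)$, viewed as a discrete group, and let $F=\mathbb F_2[\Hom(\mathbb R^d,-)]$, which has width at most $d$. If $n=i+d-1\geq0$, then $H_i(G_n;F(\mathbb R^{2n}))\to H_i(G_\infty;F_\infty)$ is not surjective.
\end{pr}

\begin{proof}
We look at the summand of $F$ spanned by the injections with totally isotropic image. If $i=0$, this summand is zero on $\HH^{\perp n}$ but has nonzero stable coinvariants.

Let $i\geq1$, and let $Y$ be a Lagrangian of $\HH^{\perp d}\subset\HH^{\perp n}$. Write $G_{n,Y}$ for its pointwise stabiliser in $G_n$. We must show that $H^i(G_{\infty,Y};\mathbb F_2)\to H^i(G_{n,Y};\mathbb F_2)$ is not injective.

The tautological bundle of the Lie group $O_{N,N}(\mathbb R)$ splits into a positive and a negative definite part. The $i$-th Stiefel--Whitney classes of the positive parts define a class $w\in H^i(G_\infty;\mathbb F_2)$. As a Lie group, $G_{n,Y}$ is the semidirect product of a contractible group with $O_{i-1,i-1}(\mathbb R)$. On its classifying space the positive part is thus the sum of a bundle of rank $i-1$ and a trivial bundle. So $w$ restricts to zero on $G_{n,Y}$.

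On the other hand, $G_{\infty,Y}$ contains a subgroup $\{\pm1\}^i$ acting by sign changes on $i$ orthogonal positive lines. The restriction of $w$ to this subgroup is the product of the $i$ standard degree one classes, which is nonzero.
\end{proof}

\appendix

\section{Two tools from homological algebra}

\begin{lm}\label{lm-cof}
Let $j:\mathcal B\to\C$ be a functor. Assume that for every object $c$ of $\C$, the category $c\downarrow j$ of morphisms $c\to j(x)$ has the integral homology of a point. Then $C_*(\mathcal B;Fj)\to C_*(\C;F)$ is a quasi-isomorphism for every $F:\C\to\Mod$.
\end{lm}

\begin{proof}
Both complexes are exact in $F$ and commute with direct sums. Using a projective resolution, we reduce to $F=\kk[\C(c,-)]$. They are then the chain complexes of $c\downarrow j$ and of a category with an initial object.
\end{proof}

Consider a morphism from a group extension $1\to N\to\Gamma\to G\to1$ to another one, $1\to N'\to\Gamma'\to G'\to1$. The relative Hochschild--Serre spectral sequence is
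\begin{equation}\label{eq-hs}
E^2_{s,t}=H_s\big(G',G;H_t(N'),H_t(N)\big)\Rightarrow H_{s+t}(\Gamma',\Gamma;\Z),
\end{equation}
where relative groups are defined by mapping cones. To obtain it, take the $N$-coinvariants of the bar resolution of $\Gamma$, which form a complex of $G$-modules, and do the same for $\Gamma'$. Filter these two complexes by their canonical truncations, and pass to the cone of the induced map on group chains.

\section{The stable bar construction}

The complex below is due to Eilenberg and Mac Lane \cite{EML}. We record the bound on its terms which is needed in Section~\ref{s5}.

\begin{lm}\label{lm-theta}
There is a non-negatively graded complex $\Theta$ of endofunctors of abelian groups with the following properties.
\begin{enumerate}
\item $\Theta_j$ is a direct sum of direct summands of functors $X\mapsto\Z[X^m]$ with $m\leq j+1$.
\item $H_0(\Theta(X))=X$, and every $H_j(\Theta)$ is an additive functor.
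\end{enumerate}
\end{lm}

\begin{proof}
Let $I_r$ be the augmentation ideal of the $r$-fold normalised bar construction of the commutative ring $\Z[X]$. Thus $I_0=I$ is the augmentation ideal of $\Z[X]$, and $I_{r+1}=\bigoplus_{s\geq1}(I_r[1])^{\otimes s}$ as a graded functor. By \cite{EML}, the homology of $I_r$ is naturally the reduced homology of $K(X,r)$. The term $s=1$ is a subcomplex of $I_{r+1}$, and its inclusion induces the homology suspension. Put $\Theta=\bigcup_rI_r[-r]$.

Then $H_j(\Theta(X))=\col_rH_{r+j}(K(X,r);\Z)$. This equals $X$ for $j=0$. It is additive in $X$ for every $j$, by the K\"unneth formula with $r>j$.

We claim that $I_r$ is a sum of functors $I^{\otimes m}$, with $m\geq1$, each placed in a degree at least $r+m-1$. This is clear for $r=0$. If it holds for $r$, a summand $I^{\otimes m}$ of $(I_r[1])^{\otimes s}$ lies in degree at least $sr+m\geq r+m$. This proves the claim. So only powers with $m\leq j+1$ occur in $\Theta_j$. Finally, $I^{\otimes m}$ is a direct summand of $\Z[X]^{\otimes m}=\Z[X^m]$.
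\end{proof}

\end{document}
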